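# A short proof that the linear-use CPS translation is an involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egger, Møgelberg and Simpson proved that the linear-use CPS translation of the enriched effect calculus into itself is involutive up to isomorphism. One of their proofs uses the 2-categorical model theory of the calculus. The other is an induction with 41 cases that rests on a separate substitution lemma. We give a complete elementary proof with seven short cases. It establishes an adjointness identity between terms and continuations, and needs no models, no soundness theorem and no substitution lemma for the translation.

## 1. Introduction

The enriched effect calculus (EEC) has value types $A,B$ and computation types $X,Y,Z$. For each computation type $R$, Egger, Møgelberg and Simpson [1, 2] define a continuation-passing-style (CPS) translation of EEC into itself with result type $R$. It has a value part $(-)^v$ and a contravariant computation part $(-)^c$. The definitions are recalled in Sections 2–4.

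**Theorem 1.** *Let $j_I:R^c\multimap I$ be a linear isomorphism. Then the closed terms $i_A:A^{vv}\to A$ and $j_X:X^{cc}\multimap X$ of Section 4 are respectively isomorphisms and linear isomorphisms. Let $\sigma$ substitute $i_A^{-1}(x)$ for each variable $x:A$ of $\Gamma$.*

1. *If $\Gamma\mid-\vdash t:A$, then $t=i_A(t^{vv}\sigma)$.*
2. *If $\Gamma\mid z:Z\vdash t:X$, then $t=j_X\big[t^{cc}\sigma\{j_Z^{-1}[z]/k'\}\big]$, where $k'$ is the linear variable of $t^{cc}$.*

If $R$ is a computation-type constant or $I$, then $R^c=I$. Taking $j_I$ to be the identity gives the main theorem of [2] (Theorem 5.4), with the same isomorphisms. Our slightly weaker hypothesis also covers, for example, $R={!1}$. It cannot be weakened further, since $I^{cc}=R^c$.

### Previous proofs

I know of two proofs, both by Egger, Møgelberg and Simpson.

- **The semantic proof** [1] uses enriched-categorical models, a dual-model construction, and initiality of the syntactic model up to coherent isomorphism. The authors note that its details involve considerable technicalities, which they defer to a companion paper [2, §7].
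- **The syntactic proof** [2] expands both translations and the isomorphisms in each of 41 cases. Two cases are displayed, taking 12 and 18 steps. Because $t^c$ is defined by substitution, computing $t^{cc}$ also needs a lemma on the translation of substitution instances [2, Proposition 5.1]. That lemma is a second induction over terms.

A restricted syntax on which the isomorphisms become identities is described in [2, §7]. Møgelberg and Staton [3, §7] use the duality on a fragment of EEC.

### What is new

We define a pairing $K\bullet u$ between continuations and terms and prove

$$(t\triangleright K)\bullet e\;=\;K\bullet t .$$

Here $t\triangleright K$ is the translation of $t$ run with continuation $K$. The term $e$ is the linear variable of $t$, or $\top$ if there is none. This is the analogue of the identity $(f^{\mathsf T}k)\cdot z=k\cdot f(z)$ for the transpose of a linear map. It simplifies the proof in three ways.

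1. The identity holds for every $K$, so the induction hypothesis already covers the substitutions that the translation performs. The substitution lemma disappears.
2. Terms with and without a linear variable are handled by the same calculation.
3. The isomorphisms are never unfolded in the induction. We use only their invertibility and the equations of Lemma 2.

We also treat connectives with the same shape of rules together, in the style of Levy [4] and Zeilberger [5], using the dual pairs identified in [2]. The operation $\triangleright$ is a variant of Plotkin's colon translation [6]. Reading a continuation back as an evaluation context, as $K\bullet(-)$ does, follows Sabry and Felleisen [7]. No result from these papers is assumed.

## 2. The calculus

This section restates [2, Figures 1 and 2]. The types are

$$A,B::=\alpha\mid 1\mid A\times B\mid A\to B\mid X\multimap Y\mid X,$$

$$X,Y::=\underline\alpha\mid\underline 1\mid X\,\&\,Y\mid A\Rightarrow X\mid\underline 0\mid X\oplus Y\mid{!A}\otimes X\mid I\mid{!A}.$$

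In a judgement $\Gamma\mid\Delta\vdash t:A$, the context $\Gamma$ assigns value types to variables. The *stoup* $\Delta$ is either empty or a single linear variable $z:Z$. In the second case $A$ must be a computation type. We omit empty stoups. Terms carry their typing derivations, but we suppress type annotations.

We write $\equiv$ for syntactic identity up to renaming of bound variables, and $=$ for provable equality. Braces denote capture-avoiding substitution. If $M$ has a nonempty stoup, $M\{N\}$ is the result of substituting $N$ for its stoup variable.

Six of the connectives form three pairs $\Pi S,\Sigma S$. Here $S$ is one of the three lists in the table below. Its entries have the form $(A_l;X_l)$, where the value type $A_l$ may be absent. When it is absent, so are the corresponding argument $a$ and variable $x$ in every formula.

| $S$ | $\Pi S$ | $\mathrm{pr}_l(a;t)$ | $\langle x.t_l\rangle_l$ | $\Sigma S$ | $\mathrm{in}_l(a;t)$ |
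|---|---|---|---|---|---|
| empty | $\underline 1$ | none | $\underline *$ | $\underline 0$ | none |
| $(X_1),(X_2)$ | $X_1\,\&\,X_2$ | $\underline{\mathrm{fst}}\,t,\ \underline{\mathrm{snd}}\,t$ | $\underline\langle t_1,t_2\underline\rangle$ | $X_1\oplus X_2$ | $\underline{\mathrm{inl}}\,t,\ \underline{\mathrm{inr}}\,t$ |
| $(A;X)$ | $A\Rightarrow X$ | $t\underline(a\underline)$ | $\underline\lambda x.t_1$ | ${!A}\otimes X$ | ${!a}\otimes t$ |

The terms are as follows.

- **Variables.** $\Gamma\vdash x:A$ for $x:A$ in $\Gamma$, and $\Gamma\mid z:Z\vdash z:Z$.
- **Value formers.** These are $*$, pairing, $\mathrm{fst}$, $\mathrm{snd}$, $\lambda$ and application, as in the simply typed λ-calculus and with empty stoups. In addition, $\Gamma\vdash\lambda^\circ z.t:X\multimap Y$ when $\Gamma\mid z:X\vdash t:Y$.
- **Returns.** $\Gamma\vdash\top:I$, and $\Gamma\vdash{!a}:{!A}$ when $\Gamma\vdash a:A$.
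- **Frames** $f(a;t)$. Here $a$ has empty stoup, and $f(a;t)$ has the stoup of $t$. There are three kinds:
  - $\mathrm{pr}_l(a;t):X_l$, for $a:A_l$ and $t:\Pi S$;
  - $\mathrm{in}_l(a;t):\Sigma S$, for $a:A_l$ and $t:X_l$;
  - $\mathrm{app}(a;t)\equiv a[t]:Y$, for $a:X\multimap Y$ and $t:X$.
- **Tuples.** $\Gamma\mid\Delta\vdash\langle x.t_l\rangle_l:\Pi S$ when $\Gamma,x:A_l\mid\Delta\vdash t_l:X_l$ for each $l$.
- **Matches.** The types $\Sigma S$, $I$ and $!A$ are called *positive*. Their *patterns* are, respectively, the terms $\mathrm{in}_l(x;y)$, the term $\top$, and the term $!x$. Here $x$ is a fresh value variable and $y$ is a stoup variable. Let $\Gamma\mid\Delta\vdash s:P$ with $P$ positive. For each pattern $p$ of $P$, let $u_p:Y$ be a term in the context consisting of $\Gamma$ and the variables of $p$. Then
$$\Gamma\mid\Delta\vdash\mathrm{case}\ s\ \mathrm{of}\ (p\mapsto u_p)_p:Y.$$
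These are the five eliminators written in [2] as $\underline ?$, $\underline{\mathrm{case}}$, $\mathrm{let}\ {!x}\otimes y$, $\mathrm{let}\ \top$ and $\mathrm{let}\ {!x}$.

Equality is the congruence generated by the usual β and η laws for $1,\times,\to,\multimap$ and the following β and η laws:

$$\mathrm{pr}_l(a;\langle x.t_m\rangle_m)=t_l\{a/x\},\qquad t=\langle x.\mathrm{pr}_l(x;t)\rangle_l,$$

$$\mathrm{case}\ p\theta\ \mathrm{of}\ (q\mapsto u_q)_q=u_p\theta,\qquad M\{s\}=\mathrm{case}\ s\ \mathrm{of}\ (p\mapsto M\{p\})_p.$$

Here $\theta$ is a well-typed substitution for the variables of $p$. Equality is closed under substitution, by congruence and β. The η laws immediately give two extensionality principles.

**(E1)** Two terms of type $1$, $A\times B$, $A\to B$, $X\multimap Y$ or $\Pi S$ are equal if they agree under every eliminator of that type, with fresh variables as arguments.

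**(E2)** Two terms $M,N$ whose stoup variable has positive type are equal if $M\{p\}=N\{p\}$ for every pattern $p$ of that type.

## 3. The translation

On types, $(-)^v$ fixes $\alpha$ and $1$ and commutes with $\times$ and $\to$. The other clauses are

$$(X\multimap Y)^v=Y^c\multimap X^c,\qquad X^v=X^c\multimap R,$$

$$(\Pi S)^c=\Sigma S^c,\qquad(\Sigma S)^c=\Pi S^c,\qquad I^c=R,\qquad(!A)^c=A^v\Rightarrow R,$$

where $S^c$ has entries $(A_l^v;X_l^c)$. Finally, $\underline\alpha^c=\underline\alpha$, except that $R^c=I$ when $R$ is a constant.

The double translation therefore fixes all constants and commutes with $1,\times,\to,\multimap,\Pi,\Sigma$. On the remaining types,

$$I^{cc}=R^c,\qquad X^{vv}=I^{cc}\multimap X^{cc},\qquad(!A)^{cc}={!A^{vv}}\otimes I^{cc}.$$

A term $\Gamma\vdash t:A$ is translated to $\Gamma^v\vdash t^v:A^v$. A term $\Gamma\mid z:Z\vdash t:X$ is translated to $\Gamma^v\mid k:X^c\vdash t^c:Z^c$.

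A *continuation for $X$* is any term $K:X^c$ in context $\Gamma^v$ with a **nonempty** stoup. Given such a $K$ and a term $\Gamma\mid\Delta\vdash t:X$, put

$$t\triangleright K\equiv\begin{cases}t^c\{K\}&\text{if }\Delta\text{ is }z:Z,\\ t^v[K]&\text{if }\Delta\text{ is empty,}\end{cases}\qquad\qquad e_\Delta\equiv\begin{cases}z&\text{if }\Delta\text{ is }z:Z,\\ \top&\text{if }\Delta\text{ is empty.}\end{cases}$$

Since $I^c=R$, in both cases $t\triangleright K$ is a continuation for the type of $e_\Delta$.

The translation fixes the variables of $\Gamma$ and commutes with the formers of the simply typed λ-calculus. It sends $\lambda^\circ z.t$ to $\lambda^\circ k.t^c$. Every other term $t$ appears in the table below. For these terms, $t^c\equiv T_t(k)$ if the stoup is nonempty, and $t^v\equiv\lambda^\circ k.T_t(k)$ if it is empty.

| $t$ | $T_t(K)$ |
|---|---|
| $z$ or $\top$ | $K$ |
| $f(a;s)$ | $s\triangleright\bar f(a^v;K)$ |
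| $!a$ | $\mathrm{pr}(a^v;K)$, that is, $K\underline(a^v\underline)$ |
| $\langle x.t_l\rangle_l$ | $\mathrm{case}\ K\ \mathrm{of}\ (\mathrm{in}_l(x;k)\mapsto t_l\triangleright k)_l$ |
| $\mathrm{case}\ s\ \mathrm{of}\ (p\mapsto u_p)_p$ | $s\triangleright H$ |

The bar exchanges $\mathrm{pr}_l$ with $\mathrm{in}_l$ and fixes $\mathrm{app}$. In the last row, $H$ is the tuple $\langle x.\,u_p\triangleright K\rangle_p$ if $s$ has type $\Sigma S$ or $!A$. If $s$ has type $I$, then $H\equiv u_\top\triangleright K$.

Expanding the notation gives exactly the 41 clauses of [2, Figures 7 and 8], apart from evident misprints there in the clause for value pairs and in type annotations.

Two facts can be read off the definition. First, adding unused variables to $\Gamma$ does not change a translation. Second, substituting $K$ for $k$ in the table gives $t\triangleright K\equiv T_t(K)$ whenever $t$ has a nonempty stoup.

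## 4. The isomorphisms

We define $i_A$ and $j_X$ by recursion on types, together with their intended inverses

$$\varphi_A:A\to A^{vv},\qquad\psi_X:X\multimap X^{cc}.$$

We write their application by juxtaposition and usually omit subscripts. The term $j_I$ is given, and $\psi_I$ is its inverse. At constants, $i_\alpha,\varphi_\alpha,j_{\underline\alpha},\psi_{\underline\alpha}$ are identities. Next put

$$i_1x=*,\qquad i_{A\times B}\,x=\langle i(\mathrm{fst}\,x),\,i(\mathrm{snd}\,x)\rangle,$$

$$i_{A\to B}\,g=\lambda x.\,i(g(\varphi x)),\qquad i_{X\multimap Y}\,h=\lambda^\circ z.\,j(h[\psi z]),$$

$$j_{\Pi S}\,z=\langle x.\,j\,\mathrm{pr}_l(\varphi x;z)\rangle_l,\qquad j_{\Sigma S}\,z=\mathrm{case}\ z\ \mathrm{of}\ (\mathrm{in}_l(x;y)\mapsto\mathrm{in}_l(ix;jy))_l.$$

At these types, $\varphi$ and $\psi$ are given by the same formulas with the exchanges $i\leftrightarrow\varphi$ and $j\leftrightarrow\psi$. The remaining clauses are

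$$j_{!A}\,z=\mathrm{case}\ z\ \mathrm{of}\ \big({!x}\otimes y\mapsto\mathrm{case}\ j_Iy\ \mathrm{of}\ (\top\mapsto{!(ix)})\big),$$

$$\psi_{!A}\,z=\mathrm{case}\ z\ \mathrm{of}\ ({!x}\mapsto{!(\varphi x)}\otimes\psi\top),$$

$$i_X\,h=j_X(h[\psi\top]),\qquad\varphi_X\,u=\lambda^\circ y.\,\mathrm{case}\ j_Iy\ \mathrm{of}\ (\top\mapsto\psi_Xu).$$

At a computation type $X$, the pair $j_X,\psi_X$ is treated before the pair $i_X,\varphi_X$. When $j_I$ is the identity, $i$ and $j$ are the terms of [2, Figure 9], up to β-reduction and the η law $\underline ?(z)=z$ at $\underline 0$.

Since $\psi_I$ is invertible, (E2) at $I$ gives a third extensionality principle.

**(E3)** Two terms $M,N$ whose stoup variable has type $I^{cc}$ are equal if $M\{\psi\top\}=N\{\psi\top\}$. Hence $h,h':I^{cc}\multimap Y$ are equal if $h[\psi\top]=h'[\psi\top]$.

**Lemma 2.** *We have $\varphi=i^{-1}$ and $\psi=j^{-1}$. Moreover, for all well-typed terms,*

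$$\mathrm{fst}(\varphi t)=\varphi(\mathrm{fst}\,t),\qquad\mathrm{snd}(\varphi t)=\varphi(\mathrm{snd}\,t),\qquad(\varphi t)(\varphi a)=\varphi(t(a)),\tag{1}$$

$$f(\varphi a;\psi t)=\psi f(a;t)\quad\text{for every frame }f,\tag{2}$$

$$(\varphi u)[\psi\top]=\psi u\quad\text{for }\Gamma\vdash u:X,\tag{3}$$

$${!(\varphi a)}\otimes\psi\top=\psi({!a}).\tag{4}$$

*Proof.* We use induction on types. The equations belonging to a type follow by β-reducing its definition and cancelling inverse pairs at smaller types or at $I$. In the same way, (1) and (2) hold with $i,j$ in place of $\varphi,\psi$.

Invertibility is immediate at constants, $1$ and $I$. At $\times,\to,\multimap,\Pi,\Sigma$, let $\rho$ be either composite of the two maps. Apply the two versions of (1) or (2) in succession. The composites at smaller types are identities, so, according to the type, we obtain

$$\mathrm{fst}(\rho t)=\mathrm{fst}\,t,\qquad\mathrm{snd}(\rho t)=\mathrm{snd}\,t,\qquad(\rho t)(x)=t(x),\qquad(\rho t)[z]=t[z],$$

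$$\mathrm{pr}_l(x;\rho t)=\mathrm{pr}_l(x;t),\qquad\rho\,\mathrm{in}_l(x;y)=\mathrm{in}_l(x;y).$$

Thus $\rho$ is the identity, by (E1) or (E2).

At $!A$, β-reduction gives $j({!x}\otimes\psi\top)={!(ix)}$. Together with (4), this shows that $j\psi$ fixes $!x$ and that $\psi j$ fixes ${!x}\otimes\psi\top$. Both composites are identities by (E2) and (E3).

At $X$ regarded as a value type, (3) gives $i\varphi u=j\psi u=u$. It also gives $(\varphi ih)[\psi\top]=\psi(ih)=h[\psi\top]$, so $\varphi ih=h$ by (E3). ∎

Because $\varphi$ and $\psi$ are invertible, in (E1) we may use the arguments $\varphi x$ and $\psi z$ in place of fresh variables.

## 5. The adjointness identity

Let $\sigma$ substitute $\varphi x$ for each variable $x$ of the current context $\Gamma$. For $\Gamma\vdash a:A$, write $a^\#\equiv a^{vv}\sigma$.

For a continuation $K$ for $X$ and a term $\Gamma\mid\Delta\vdash u:X$, define

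$$K\bullet u\;\equiv\;(K^c\sigma)\{\psi u\}.$$

The stoup variable of $K^c$ has type $X^{cc}$, so this is a well-typed term in context $\Gamma\mid\Delta$. For stoup variables $k$ and $w$ we have

$$k\bullet u\equiv\psi u,\qquad K\bullet u\equiv(K\bullet w)\{u\}.$$

The pairing respects provable equality in $u$. We never replace $K$ by a term that is merely provably equal to it, which is why we do not need soundness of the translation.

Since $K$ has a nonempty stoup, the frame row of the table gives, for any frame $g$,

$$g(a^v;K)\bullet u\;\equiv\;(K^c\sigma)\{\bar g(a^\#;\psi u)\}.\tag{5}$$

**Proposition 3.** *Let $t$ be a term in context $\Gamma\mid\Delta$, and let $e\equiv e_\Delta$.*

- **(V)** *If $\Delta$ is empty, then $t^\#=\varphi t$.*
- **(C)** *If $t$ has computation type $X$, then $(t\triangleright K)\bullet e=K\bullet t$ for every continuation $K$ for $X$.*

*Proof.* We first reduce the claim to one equation for each term.

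When both statements apply, (V) implies (C). Indeed, (5), (V) and (3) give

$$t^v[K]\bullet\top\equiv(K^c\sigma)\{t^\#[\psi\top]\}=(K^c\sigma)\{\psi t\}\equiv K\bullet t.$$

So for variables of $\Gamma$ and value formers it suffices to prove (V).

For the terms in the table it suffices to prove, for all $K$,

$$T_t(K)\bullet e=K\bullet t.\tag{T}$$

If $\Delta$ is nonempty, this is (C). If $\Delta$ is empty, then $t^{vv}\equiv\lambda^\circ k'.(T_t(k))^c$. So β, (T) and (3) give

$$t^\#[\psi\top]=T_t(k)\bullet\top=\psi t=(\varphi t)[\psi\top],$$

and (V) follows by (E3).

We now use induction on $t$, writing IH for the induction hypothesis.

**Case 1: variables of $\Gamma$, value projections and value application.** We have $x^\#\equiv\varphi x$. By IH and (1),

$$(s(a))^\#\equiv s^\#(a^\#)=(\varphi s)(\varphi a)=\varphi(s(a)).$$

Likewise $(\mathrm{fst}\,s)^\#=\mathrm{fst}(\varphi s)=\varphi(\mathrm{fst}\,s)$, and the same holds for $\mathrm{snd}$.

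**Case 2: $*$, value pairs, $\lambda$ and $\lambda^\circ$.** We use (E1). At type $1$ there is nothing to check. In each line below, the first step is β, the second is IH, and the third is β together with (1) or (2):

$$\begin{aligned}
\mathrm{fst}(\langle a,b\rangle^\#)&=a^\#=\varphi a=\mathrm{fst}(\varphi\langle a,b\rangle)\quad\text{(likewise for snd)},\\
(\lambda x.b)^\#(\varphi x)&=b^\#=\varphi b=(\varphi(\lambda x.b))(\varphi x),\\
(\lambda^\circ z.u)^\#[\psi z]&=(u\triangleright k)\bullet z=\psi u=(\varphi(\lambda^\circ z.u))[\psi z].
\end{aligned}$$

In the second line, the β-step substitutes $\varphi x$ for the bound variable, and so extends $\sigma$ from $\Gamma$ to $\Gamma,x$. The same happens in Cases 6 and 7.

**Case 3: $t$ is the stoup variable or $\top$.** Here $T_t(K)\equiv K$ and $t\equiv e$, so the two sides of (T) are identical.

**Case 4: $t\equiv f(a;s)$.** We use in turn IH for $s$, then (5), then IH for $a$ with (2):

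$$\big(s\triangleright\bar f(a^v;K)\big)\bullet e=\bar f(a^v;K)\bullet s\equiv(K^c\sigma)\{f(a^\#;\psi s)\}=K\bullet f(a;s).$$

**Case 5: $t\equiv{!a}$.** By (5), IH and (4),

$$\mathrm{pr}(a^v;K)\bullet\top\equiv(K^c\sigma)\{{!a^\#}\otimes\psi\top\}=K\bullet{!a}.$$

**Case 6: $t\equiv\langle x.t_l\rangle_l$.** The term $T_t(K)$ is a match on $K$. Translating it by the last row of the table gives

$$T_t(K)\bullet e\equiv(K^c\sigma)\{N\},\qquad\text{where }N\equiv\big\langle x.\,((t_l\triangleright k)^c\sigma)\{\psi e\}\big\rangle_l.$$

For each $l$, we use β, then IH, then β with (2):

$$\mathrm{pr}_l(\varphi x;N)=(t_l\triangleright k)\bullet e=\psi t_l=\mathrm{pr}_l(\varphi x;\psi t).$$

Hence $N=\psi t$ by (E1), which proves (T).

**Case 7: $t\equiv\mathrm{case}\ s\ \mathrm{of}\ (p\mapsto u_p)_p$.** By IH for $s$, we have $T_t(K)\bullet e=H\bullet s$. It therefore suffices to prove

$$H\bullet w=K\bullet\big(\mathrm{case}\ w\ \mathrm{of}\ (p\mapsto u_p)_p\big)$$

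for a stoup variable $w$, and then substitute $s$ for $w$. By (E2) and β, this reduces to $H\bullet p=K\bullet u_p$ for each pattern $p$.

Let $e_p$ be $y$ if $p\equiv\mathrm{in}_l(x;y)$, and $\top$ otherwise. By IH for $u_p$, it remains to show

$$H\bullet p=(u_p\triangleright K)\bullet e_p.\tag{6}$$

If $p\equiv\top$, the two sides are identical. Otherwise $H$ is a tuple with a component $u_p\triangleright K$, say at index $l$. By the tuple row of the table, $H^c$ is a match on its stoup variable whose branch at $\mathrm{in}_l$ is $(u_p\triangleright K)^c$. By (2) or (4),

$$\psi p=\mathrm{in}_l(\varphi x;\psi e_p).$$

Substituting this into $H^c\sigma$ and taking one β-step gives (6). ∎

**Proof of Theorem 1.** Lemma 2 shows that $i$ and $j$ have inverses $\varphi$ and $\psi$.

If $\Gamma\vdash t:A$, then (V) gives $i(t^{vv}\sigma)=i\varphi t=t$.

If $\Gamma\mid z:Z\vdash t:X$, then (C) with $K\equiv k$ reads

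$$(t^{cc}\sigma)\{\psi z\}=\psi t.$$

Applying $j_X$ gives the second statement. ∎

The seven cases account for $4+4+2+14+1+6+10=41$ clauses, so they cover every case of the induction in [2].
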